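\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\R{\mathbb{R}}
\def\bg{\mathbf{g}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\BB{\mathbb{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{The full Dirac-Einstein system on compact spin manifolds: existence after stabilization.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small Let $M$ be an arbitrary closed spin manifold. We study the full Dirac-Einstein system, which requires the Einstein tensor to be the energy-momentum tensor of a single eigenspinor; the conformal Dirac-Einstein system retains only the trace of this condition. We prove that for every eigenvalue $\lambda\neq0$ and every large $N$ the system has a solution on $M\times(S^3)^N$, with nowhere vanishing spinor. Up to scale, the metric induced on $M$ can be taken arbitrarily close to any given one. For large $k$ there are also solutions on $M\times T^k$ if $\lambda<0$, and on $M\times S^3\times T^k$ if $\lambda>0$. In particular, every finitely presented group is the fundamental group of a closed Dirac-Einstein manifold of positive scalar curvature, and of one of negative scalar curvature.}

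\vspace{4mm}
\noindent{\small Keywords: Dirac operator, Dirac-Einstein equations, Warped products, Weyl law.}

\section{Introduction and motivation}

Let $X$ be a closed (compact, connected, without boundary) spin manifold of dimension $d\geq3$ and let $\lambda\in\R$. For a metric $G$ and a spinor $\Psi$ we consider the functional
$$\int_X\big(R_G+\langle D_G\Psi,\Psi\rangle-\lambda|\Psi|^2\big)\,dv_G ,$$
where $R_G$ is the scalar curvature and $D_G$ the Dirac operator. Its critical points (see \cite{KF}, and \cite{FSY} for the Lorentzian case) solve the Dirac-Einstein system
\begin{equation}\label{DE}
\left\{\begin{array}{l}
\Ric_G-\frac12R_G\,G=T^\Psi\\[1mm]
D_G\Psi=\lambda\Psi
\end{array}\right.
\qquad
T^\Psi(Y,Z)=-\tfrac14\langle Y\cdot\nabla_Z\Psi+Z\cdot\nabla_Y\Psi,\Psi\rangle .
\end{equation}
The system is invariant under $(G,\Psi,\lambda)\mapsto(c^2G,c^{-1/2}\Psi,\lambda/c)$, so only the sign of $\lambda$ matters. The trace of the first equation is
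\begin{equation}\label{trace}
R_G=\frac{\lambda}{d-2}|\Psi|^2 .
\end{equation}
If $G$ varies only in a conformal class, then (\ref{trace}) replaces the Einstein equation and one obtains the conformal Dirac-Einstein system. Its Palais-Smale sequences in dimension 3 are described in \cite{MM1}, and perturbative existence results are given in \cite{GMM,XXY}. Recently Maalaoui and Martino proved the following.

\begin{theorem}[\cite{MM3}]
If $d=4$ and $\lambda>0$, every conformal class with positive Yamabe invariant contains a non-trivial ground state of the conformal Dirac-Einstein system.
\end{theorem}

\noindent
The conformal system is related to (\ref{DE}) as the Yamabe problem is related to the Einstein equation, and much less is known about (\ref{DE}) itself. Real Killing spinors give solutions. Kim and Friedrich \cite{KF} found others on certain Sasakian manifolds, and on products of a nearly K\"ahler 6-manifold with a manifold carrying Killing spinors. We also refer to \cite{Be,Fr} for dimension 3, to \cite{Ki} for local existence, to \cite{MM2} for compactness, and to \cite{Ed} for a related eigenvalue problem. As far as we know, all the closed solutions found so far rest on Killing or parallel spinors, on Sasakian structures, or on local homogeneity. One is thus led to ask whether (\ref{DE}) is as restrictive as these examples suggest. Our main result shows that in high dimensions it is not.

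\begin{theorem}\label{main}
Let $(M,g_0)$ be a closed Riemannian spin manifold of dimension $n\geq3$, let $\epsilon\in\{1,-1\}$ and $\delta>0$. For every sufficiently large $N$ the system (\ref{DE}) has a smooth solution on $M\times(S^3)^N$ such that $\epsilon\lambda>0$, the spinor $\Psi$ has no zeros, and
$$G=g+\sum_{i=1}^Nf_i^2\,g_{S^3},\qquad 0<f_i\in C^\infty(M),\qquad \|g-g_0\|_{C^2}<\delta .$$
\end{theorem}

\begin{theorem}\label{tori}
Let $M$ be a closed spin manifold. For every sufficiently large $k$ the system (\ref{DE}) has a smooth solution with nowhere vanishing spinor
\begin{itemize}
\item[i)] on $M\times T^k$, if $\lambda<0$;
\item[ii)] on $M\times S^3\times T^k$, if $\lambda>0$.
\end{itemize}
\end{theorem}

\noindent
Manifolds of dimension $n\leq2$ are covered by first multiplying by $S^3$ or $T^3$. The factor $S^3$ cannot be dropped in $ii)$: by \cite{GL}, a metric of non-negative scalar curvature on a torus is flat, which contradicts (\ref{trace}). Since every finitely presented group is the fundamental group of a closed spin 4-manifold, we obtain:

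\begin{corollary}
For every $\lambda\neq0$, every finitely presented group is the fundamental group of a closed spin manifold carrying a solution of (\ref{DE}) with $\lambda R_G>0$.
\end{corollary}

\noindent
By contrast, a closed Einstein manifold of positive scalar curvature has finite fundamental group. We stress that our results are stable ones. The proof gives no bound on $N$, and it does not decide whether $M$ itself carries a solution.

The system (\ref{DE}) is determined, so it has no free parameters to work with. The role of the additional factors is to create some, and the proof has four ingredients.
\begin{itemize}
\item One spinor on $M\times(S^3)^N$ can encode any fixed number of spinors on $M$, with no cross terms in $T^\Psi$. We achieve this with a binary code, in the spirit of quantum error correction \cite{CS}.
\item As $N\to\infty$, the warping functions become scalar fields on $M$. By Nash's theorem, the Einstein equation coupled to many scalar fields has a non-degenerate solution near $g_0$, for a suitable potential $U$. Fitting a potential to an isometric embedding is an idea used by Tao \cite{Ta} for potential well dynamics.
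\item By the Weyl law, a finite gas of eigenspinors reproduces the potential $U$. Related transitions between waves and kinetic matter are studied in \cite{AnB,HL}.
\item The spectrum of $S^3$ is discrete, so the energies of these eigenspinors can only be tuned approximately. We therefore need a solution that survives when all the energies are prescribed and slightly changed. This is the most delicate step, because the Hessian is strongly indefinite and the eigenvalues may be multiple.
\end{itemize}

\noindent
The plan of the paper is the following. In Section 2 we reduce (\ref{DE}) to a problem on $M$. In Section 3 we find the limit of this problem, construct the potential $U$ and fix the gauge. In Section 4 we solve the limit problem and prove the theorems.

\section{Preliminaries}

Throughout, $(M,g_0)$ and $\epsilon$ are as in Theorem \ref{main}. We write $(\cdot,\cdot)$ for the Hermitian product of spinors and $\langle\cdot,\cdot\rangle$ for its real part. We set $dv_0=dv_{g_0}$, and the $L^2$ products $(\cdot,\cdot)_2$ refer to $g_0$.

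Let $\Sigma_q\to M$ be the spinor bundle of $M\times\R^q$, restricted to $M$. For $z\in\R^q$ we put $\gamma(z)=\sqrt{-1}\,z\,\cdot$. This endomorphism is Hermitian and parallel, satisfies $\gamma(z)^2=|z|^2$, and anticommutes with the vectors tangent to $M$. Let $D_g$ be the Dirac operator of $(M,g)$ on $\Sigma_q$. We identify the bundles of $g$ and $g_0$ as in \cite{BG}, and we conjugate $D_g$ by $(dv_g/dv_0)^{1/2}$. Then $D_g$ is symmetric on a fixed Hilbert space. Its leading coefficients are analytic in $g$, and its term of order zero is analytic in $g$ and affine in $\partial g$. If $b$ is a combination of $1$ and of the $\gamma(z)$, with real functions as coefficients, and $(D_g+b)\Phi=0$, then the formula of Bourguignon and Gauduchon \cite{BG} gives
\begin{equation}\label{BG}
\frac{d}{dt}\Big|_{t=0}\int_M\langle D_{g+th}\Phi,\Phi\rangle\,dv_0=\int_M\langle T^\Phi,h\rangle_g\,dv_0 .
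\end{equation}
(The identifications based at $g$ and at $g_0$ differ by spin rotations of $TM$. These commute with $b$, so they do not contribute.)

On the unit sphere $S^3$, the numbers $s+\frac32$, $s=0,1,\dots$, are Dirac eigenvalues of multiplicity $(s+1)(s+2)$. For $s=0$ the eigenspace is spanned by two pointwise orthonormal Killing spinors $\zeta^0,\zeta^1$.

We divide the $N$ spheres into $q$ blocks of sizes $k_1,\dots,k_q\geq1$, and we consider the metrics $G=g+\sum f_i^2g_{S^3}$ with one warping function $f_a$ for each block. Given integers $s_{ja}\geq0$, for $1\leq j\leq m$ and $1\leq a\leq q$, we set
$$\xi_{ja}=\Big((s_{ja}+\tfrac32)^2+\tfrac94(k_a-1)\Big)^{1/2}.$$
Given also $\mu>0$ and an orthonormal basis $(\mathbf e_a)$ of $\R^q$, we define the following functional of $g$, of the $f_a$, and of sections $\Phi_1,\dots,\Phi_m$ of $\Sigma_q$:
\begin{equation}\label{red}
\int_MR_G\prod_af_a^{3k_a}\,dv_g+\epsilon\sum_{j=1}^m\int_M\Big\langle\Big(D_g+\sum_a\frac{\xi_{ja}}{f_a}\gamma(\mathbf e_a)-\mu\Big)\Phi_j,\Phi_j\Big\rangle\,dv_0 .
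\end{equation}

\begin{proposition}\label{lift}
Assume that $n+q$ is odd, that $s_{ja}\leq N^2$, and that $N$ is large in terms of $m$ and $q$. Then for every smooth critical point of (\ref{red}) there is a spinor $\Psi$ on $X=M\times(S^3)^N$ such that $(G,\Psi)$ solves (\ref{DE}) with $\lambda=\epsilon\mu$.
\end{proposition}

\begin{proof}
We have $\Sigma X=\Sigma_N\otimes\bigotimes_{i=1}^N\Sigma S^3$. Let $\gamma_1,\dots,\gamma_N$ correspond to the standard basis of $\R^N$. If $v$ is tangent to the $i$-th sphere, then $\hat v=v/f_i$ acts as $\gamma_i\otimes v\,\cdot$. The connection is the product one along $M$, while
\begin{equation}\label{conn}
\nabla_{\hat v}=f_i^{-1}\nabla_v+\tfrac12\,d\log f_i\cdot\hat v\,\cdot .
\end{equation}
Define $\varrho$ by $\varrho\,dv_0=\prod f_i^3\,dv_g$. If $\zeta=\zeta_1\otimes\dots\otimes\zeta_N$ and $D_{S^3}\zeta_i=\kappa_i\zeta_i$, it follows that
\begin{equation}\label{sep}
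D_G\big(\varrho^{-1/2}\Phi\otimes\zeta\big)=\varrho^{-1/2}\Big(D_g+\sum_i\frac{\kappa_i}{f_i}\gamma_i\Big)\Phi\otimes\zeta .
\end{equation}

\emph{Step 1: elementary eigenspinors.} Fix $j$ and select one sphere in each block, which we call excited. Put $\kappa_i=s_{ja}+\frac32$ on the excited sphere of the block $a$, and $\kappa_i=\frac32$ on the others. Let $\mathbf n_a\in\R^N$ be the unit vector with components $\kappa_i/\xi_{ja}$ in the block $a$ and zero elsewhere.

The isometric embedding $Y+\sum z_a\mathbf e_a\mapsto\epsilon(Y+\sum z_a\mathbf n_a)$ makes the fiber of $\Sigma_N$ a module over $Cl_{n+q}$. Both irreducible modules occur in it, because a vector orthogonal to the image anticommutes with the volume element of $Cl_{n+q}$. Hence there is an isometric module map from the fiber of $\Sigma_q$ into it. This map is $Spin(n)$-equivariant, so it defines a parallel isometric map $\iota:\Sigma_q\to\Sigma_N$ with
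$$Y\cdot\iota=\epsilon\,\iota\,Y\cdot\quad(Y\in TM),\qquad \gamma(\mathbf n_a)\iota=\epsilon\,\iota\,\gamma(\mathbf e_a).$$
If $z$ is orthogonal to all the $\mathbf n_a$, then $\iota^*\gamma(z)\iota$ anticommutes with the $n+q$ generators. It thus anticommutes with their product, which is a scalar, and so it vanishes. Therefore
\begin{equation}\label{compress}
\iota^*\gamma_i\,\iota=\epsilon\,\frac{\kappa_i}{\xi_{ja}}\,\gamma(\mathbf e_a)\qquad\text{for $i$ in the block $a$.}
\end{equation}

On each excited sphere we let $\zeta_i$ run through an $L^2$-orthonormal basis of the $\kappa_i$-eigenspace, rescaled so that $\sum|\zeta_i|^2\equiv1$. A \emph{label} $L$ consists of $j$, of the excited spheres and of these $q$ basis elements; the map $\iota$ is chosen independently of the basis elements. There are at most $mN^q(N^2+2)^{2q}$ labels. Given a word $\omega\in\mathbb F_2^N$, we take $\zeta_i=\zeta^{\omega_i}$ on the remaining spheres and set
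$$\Psi_{L,\omega}=\varrho^{-1/2}\,\iota\Phi_j\otimes\zeta_1\otimes\dots\otimes\zeta_N .$$
By (\ref{sep}) and the equation for $\Phi_j$, we have $D_G\Psi_{L,\omega}=\epsilon\mu\Psi_{L,\omega}$.

\emph{Step 2: the choice of the words.} Let $2^{p-1}\leq N<2^p$. Choose distinct non-zero vectors $x_1,\dots,x_N\in\mathbb F_2^p$ containing $2q+3$ disjoint bases. This is possible for large $N$, since removing fewer than $2^{p-1}$ vectors from $\mathbb F_2^p$ leaves a spanning set. Let
$$\mathcal H=\{(\ell(x_1),\dots,\ell(x_N)):\ \ell\in(\mathbb F_2^p)^*\}.$$
This group has at most $2N$ elements, and any two of them differ in at least $2q+3$ places. On each coset of $\mathcal H$, any two letters are independent and uniformly distributed. At most $2N(N+1)^{2q+2}$ words lie within distance $2q+2$ of a given coset. As $2^N$ exceeds any polynomial, we can choose successively a coset $\mathcal H_L$ for each label, so that words in different cosets also differ in at least $2q+3$ places. We define
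$$\Psi=\big(|\mathcal H|\,k_1\cdots k_q\big)^{-1/2}\sum_L\sum_{\omega\in\mathcal H_L}\Psi_{L,\omega}.$$

\emph{Step 3: the tensor $T^\Psi$.} Let each of $Y,Z$ be tangent to $M$ or to a single sphere. By (\ref{conn}), the operator $Y\cdot\nabla_Z$ acts on at most two of the $\zeta_i$. Two different summands of $\Psi$ carry pointwise orthogonal Killing spinors on at least three spheres. Hence all the cross terms in $T^\Psi(Y,Z)$ vanish.

Each diagonal term depends on at most two letters of $\omega$. So their sum can be computed by averaging over a basis of the eigenspace on every sphere independently. By $SO(4)$-invariance these averages are
\begin{equation}\label{avg}
\begin{gathered}
[(\zeta_i,\zeta_i)]=1,\qquad [(v\cdot\zeta_i,\zeta_i)]=[(\nabla_v\zeta_i,\zeta_i)]=0,\\
[(v\cdot v'\cdot\zeta_i,\zeta_i)]=-\langle v,v'\rangle,\qquad[(v\cdot\nabla_{v'}\zeta_i,\zeta_i)]=\tfrac{\kappa_i}{3}\langle v,v'\rangle .
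\end{gathered}
\end{equation}
Thus $T^\Psi$ has no mixed components. On each sphere, the last term of (\ref{conn}) contributes a multiple of $\langle d\log f_i\cdot\Phi_j,\Phi_j\rangle=0$. The mean of $\kappa_i^2$ over the choices of the excited spheres is $\xi_{ja}^2/k_a$. Using (\ref{compress}) we find
$$\varrho\,T^\Psi=\epsilon\sum_jT^{\Phi_j}\ \text{ on }TM,\qquad
\varrho\,T^\Psi=-\frac{\epsilon}{6k_a}\sum_j\frac{\xi_{ja}}{f_a}\langle\gamma(\mathbf e_a)\Phi_j,\Phi_j\rangle\,G\ \text{ on the block }a.$$
By (\ref{BG}), the derivative of (\ref{red}) along a variation $\dot G$ of $(g,f_a)$ is therefore
$$\int_M\big\langle T^\Psi-\Ric_G+\tfrac12R_GG,\ \dot G\big\rangle_G\,\varrho\,dv_0 .$$
The tensor $T^\Psi-\Ric_G+\frac12R_GG$ is itself of the form $\dot G$, so it vanishes.
\end{proof}

\section{Functional Setting}

\subsection{The limit functional}

Let $l\geq1$ be such that $n+l$ is odd. We put $q=l+2$ and split $\R^q=\R^l\oplus\R\nu\oplus\R\nu_*$ orthogonally, with $\nu,\nu_*$ unit vectors. Let $P^\pm$ be the projections of $\Sigma_q$ onto the $\pm1$ eigenbundles $\Sigma^\pm$ of $\gamma(\nu)$, and let $n_0$ be the rank of $\Sigma^+$. Our unknowns are
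$$\bg=(g,\phi,w,\sigma),\qquad\phi:M\to\R^l,\quad w,\sigma:M\to\R ,$$
and $\grad$ denotes the $L^2$-gradient with respect to $\bg$. For $r>0$ we set
\begin{gather*}
\A(\bg)=\int_Me^{w+3\sigma}\big(R_g+|d(w+3\sigma)|^2-3|d\sigma|^2-|d\phi|^2\big)\,dv_g,\\
\A_r(\bg)=\A(\bg)+\frac6{r^2}\int_Me^{w+\sigma}\,dv_g .
\end{gather*}
For $\hbar>0$, $\theta=(y,\tau)\in\R^l\times(0,\infty)$ and $E\in\R$ we define
\begin{gather*}
B_\theta=\hbar D_g+\gamma(y-\phi+\tau e^{-\sigma}\nu_*),\qquad v_\theta=|\phi-y|^2-2w,\\
\BB_\theta(E)=B_\theta+(v_\theta-E)P^+-P^- .
\end{gather*}
The operator $B_\theta$ exchanges $\Sigma^+$ and $\Sigma^-$. Hence $\ker\BB_\theta(E)$ consists of the spinors $(1+B_\theta)\psi$, where $\psi$ is a section of $\Sigma^+$ with $H_\theta\psi=E\psi$, and
\begin{equation}\label{H}
H_\theta:=B_\theta^2+v_\theta=\hbar^2D_g^2+\hbar\sum_{i=1}^ne_i\cdot\gamma\big(\partial_{e_i}(\tau e^{-\sigma}\nu_*-\phi)\big)+V_\theta .
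\end{equation}
Here $(e_i)$ is an orthonormal frame and
$$V_\theta=2|\phi-y|^2+\tau^2e^{-2\sigma}-2w .$$
Let $\Theta=\R^l\times\{\hbar(s+\frac32)/r:\ s=0,1,\dots\}$. For $\theta_1,\dots,\theta_m\in\Theta$ and $E_1^*,\dots,E_m^*\in\R$, the limit functional is
\begin{equation}\label{I}
\mathcal I(\bg,\Phi_1,\dots,\Phi_m)=\A_r(\bg)+\epsilon\sum_{j=1}^m\int_M\langle\BB_{\theta_j}(E_j^*)\Phi_j,\Phi_j\rangle\,dv_0 .
\end{equation}

\begin{lemma}\label{limit}
For every large $N$ the data in (\ref{red}) can be chosen, with $s_{ja}\leq N^2$, so that the following holds. After a change of the unknowns $f_a,\Phi_j$ and division by a constant, (\ref{red}) becomes a functional $\mathcal I_N$ whose coefficients, as functions of $(\phi,w,\sigma)$, converge in $C^\infty_{loc}$ to those of $\mathcal I$. Moreover, $e^{w+3\sigma}R_G\,dv_g/dv_0$ converges to the $w$-component of $\grad\A_r$, locally uniformly in $\bg\in C^2$.
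\end{lemma}

\begin{proof}
The last block is a single sphere, with $\mathbf e_q=\nu_*$, $f_q=re^\sigma$ and $\hbar\xi_{jq}=r\tau_j$. The other spheres are divided into $l+1$ blocks whose sizes differ by at most one, and in this proof $a$ runs over these blocks. Put $d_a=3k_a$ and $K=\sum d_a$. Choose the $\mathbf e_a$ so that $\sum\sqrt{d_a}\,\mathbf e_a=\sqrt K\nu$. For $z\in\R^l$ write $z_a=z\cdot\mathbf e_a$, so that $\sum\sqrt{d_a}z_a=0$. We set
$$f_a=K\exp\Big(\frac{\phi_a}{\sqrt{d_a}}+\frac wK\Big),\qquad\mu=\frac{\sqrt K}{\hbar}.$$
The volume factor in (\ref{red}) is then $r^3K^Ke^{w+3\sigma}$, and
$$R_G=R_g-2\Delta_g(w+3\sigma)-|d(w+3\sigma)|^2-3|d\sigma|^2-|d\phi|^2+\frac{6e^{-2\sigma}}{r^2}-\frac{|dw|^2}{K}+\sum_a\frac{2d_a}{f_a^2}.$$
The last two terms are $O(1/K)$. This proves the statements about $R_G$ and, after an integration by parts, about the first term of (\ref{red}).

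Next, define $y_j^N\in\R^l$ and $E_j^N\in\R$ by
$$\hbar\,\xi_{ja}=K\sqrt{d_a}\exp\Big(\frac{(y_j^N)_a}{\sqrt{d_a}}-\frac{E^N_j}{2K}\Big).$$
The value of $\xi_{ja}$ corresponding to $(y_j,E_j^*)$ has order $K^{3/2}$, and consecutive admissible values differ by at most 1. So we can choose $s_{ja}=O(N^{3/2})$ with $(y_j^N,E_j^N)=(y_j,E_j^*)+O(K^{-1/2})$. Write $\hbar\sum_a\xi_{ja}f_a^{-1}\mathbf e_a=b_j+\beta_j\nu$, with $b_j\in\R^l$. Expanding the exponentials, we get
$$b_j\to y_j-\phi,\qquad 2\sqrt K(\beta_j-\sqrt K)\to v_{\theta_j}-E_j^* .$$
Finally we substitute $(\hbar r^3K^K)^{1/2}\big((4K)^{1/4}P^++(4K)^{-1/4}P^-\big)\Phi_j$ for $\Phi_j$ and divide (\ref{red}) by $r^3K^K$. The $j$-th operator becomes
$$\hbar D_g+\gamma(b_j+\tau_je^{-\sigma}\nu_*)+2\sqrt K(\beta_j-\sqrt K)P^+-\frac{\beta_j+\sqrt K}{2\sqrt K}P^-,$$
which converges to $\BB_{\theta_j}(E_j^*)$.
\end{proof}

\subsection{The model solution}

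We first solve a problem in which a potential takes the place of the spinors. For a vector field $Z$, let $\Lambda_\bg Z=\mathcal L_Z\bg$ be the Lie derivative.

\begin{proposition}\label{model}
There exist $l$ with $n+l$ odd, a function $U(\phi,w,\sigma)$, and a smooth $\bar\bg=(\bar g,\bar\phi,0,0)$ with $\|\bar g-g_0\|_{C^2}<\delta$, such that:
\begin{itemize}
\item[i)] $U$ is a finite sum of terms $e^{2\beta w+\beta'\sigma}\int_{\R^l}a(y)e^{-2\beta|\phi-y|^2}dy$, where $\beta>0$, $\beta'>1$, and $a$ is smooth, positive and bounded.
\item[ii)] $\bar\bg$ is a critical point of $\J_0=\A+\int_MU\,dv_g$, and every smooth element of the kernel of the Hessian has the form $\Lambda_{\bar\bg}Z$.
\item[iii)] $\bar\phi$ is an embedding, and there is a bounded connected open set $\mathcal N\subset\R^l$ such that the following holds for all $\phi$ which are $C^2$-close to $\bar\phi$. For $\eta\in\overline{\mathcal N}$, the function $\eta\cdot\phi$ has a unique minimum point, which is non-degenerate. For every $x\in M$, the $\eta\in\mathcal N$ with minimum at $x$ form a non-empty open subset of $d\phi(T_xM)^\perp$, and their Hessians at $x$ fill an open set of quadratic forms.
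\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the embedding.} Let $\jmath$ be an embedding of $M$ in a Euclidean space. For small $c>0$, Nash's theorem \cite{Na} gives a smooth map $\varphi'$ such that $\varphi_0=(c\jmath,\,c\,\jmath\otimes\jmath,\,\varphi'):M\to\R^l$ is an isometric embedding of $g_0$. Adding a zero component if necessary, $n+l$ is odd. The functions $\eta\cdot\varphi_0$ include, up to constants, all the quadratic polynomials in $\jmath$. So they realize all first and second derivatives at any point, and there is a continuous family $\eta_x$ with $\eta_x\cdot\varphi_0=|\jmath-\jmath(x)|^2+const$.

Let $\mathcal N$ be the union of the balls of a small fixed radius around the $\eta_x$, and let $\varphi$ be $C^2$-close to $\varphi_0$. For $\eta$ near $\eta_x$, the function $\eta\cdot\varphi$ attains its minimum only in a small ball around $x$, where its Hessian is positive definite. If moreover $\eta\perp d\varphi(T_xM)$, the minimum is at $x$. Hence $iii)$ holds for every positive multiple of such a $\varphi$.

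\emph{Step 2: the potential.} Since $\Delta_{g_0}\varphi_0$ is normal to $\varphi_0(M)$, there is a smooth function $u_0$ with $u_0=n-2$ and $u_0'=-2\Delta_{g_0}\varphi_0$ along $\varphi_0(M)$. For a large constant $A$, fixed below, let $u$ be smooth, positive, constant at infinity, and equal to $u_0-A\,\mathrm{dist}^2(\cdot,\varphi_0(M))$ near $\varphi_0(M)$. For $t>0$ let $\hat u_t$ be the convolution of $u$ with the probability density proportional to $\exp(-\frac{n|z|^2}{(n-2)t})$. For a small $\delta'>0$ we define
$$U=e^{\frac n{n-2}(w+3\sigma)}\,\widetilde U,\qquad\widetilde U=t^{-1}\hat u_t(\sqrt t\,\phi)+\delta'(\cosh w+\cosh\sigma).$$
This function satisfies $i)$. In terms of $\tilde g=e^{\frac2{n-2}(w+3\sigma)}g$ we have
\begin{equation}\label{frame}
\J_0=\int_M\Big(R_{\tilde g}-|d\phi|^2_{\tilde g}-\tfrac1{n-2}|d(w+3\sigma)|_{\tilde g}^2-3|d\sigma|_{\tilde g}^2+\widetilde U\Big)dv_{\tilde g}.
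\end{equation}
This expression is even in $(w,\sigma)$. If $\delta'$ is small and $\tilde g$ is near $g_0$, its Hessian in $(w,\sigma)$ at $0$ is non-degenerate, being positive on the constants and negative on their orthogonal complement. So it suffices to prove $ii)$ for the restriction to $w=\sigma=0$. With $\varphi=\sqrt t\,\phi$ and $u_t=\hat u_t+2\delta't$, the equations are
\begin{equation}\label{ES}
t\Ric_g-d\varphi\otimes d\varphi+\frac{u_t(\varphi)}{n-2}\,g=0,\qquad\Delta_g\varphi+\frac12u_t'(\varphi)=0 .
\end{equation}

\emph{Step 3: solution of (\ref{ES}).} We use a variant of DeTurck's gauge \cite{DT}. Let $\nabla^0$ and $\Gamma^0$ be the connection and the Christoffel symbols of $g_0$. For $\eta:M\to\R^l$ let $\eta^\top$ be the vector field $g_0$-dual to $\eta\cdot d\varphi_0$. We put $\Xi=g^{ij}(\Gamma_{ij}-\Gamma^0_{ij})-A(\varphi-\varphi_0)^\top$ and
\begin{align*}
\mathcal G_1&=t\big(\Ric_g-\tfrac12\mathcal L_\Xi g\big)-d\varphi\otimes d\varphi+\tfrac1{n-2}u_t(\varphi)g,\\
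\mathcal G_2&=\Delta_g\varphi+d\varphi(\Xi)+\tfrac12u_t'(\varphi)=g^{ij}\nabla^0_i\nabla^0_j\varphi-A\,d\varphi\big((\varphi-\varphi_0)^\top\big)+\tfrac12u_t'(\varphi).
\end{align*}
Fix a large $k$ and let $\mathsf R_t=(1+\frac t2\nabla^{0*}\nabla^0)^{-1}$. The operators $\mathsf R_t:H^k\to H^k$ and $t\mathsf R_t:H^{k-2}\to H^k$ are uniformly bounded, and $\mathsf R_t-1:H^{k+1}\to H^k$ tends to zero in norm as $t\to0$. Consequently the maps
$$(\mathsf R_t\mathcal G_1,\mathcal G_2):H^k\times H^{k+2}\to H^k\times H^k$$
have uniformly bounded second derivatives near $(g_0,\varphi_0)$, and their value at this point tends to zero. At this point we also have $\partial_g\mathcal G_1(h)=(1+\frac t2\nabla^{0*}\nabla^0)h+o(1)h$. So their differential converges in norm to
$$(h,\eta)\mapsto\Big(h-d\varphi_0\otimes d\eta-d\eta\otimes d\varphi_0+\frac{u_0'\cdot\eta}{n-2}g_0,\ \ \Delta_{g_0}\eta-A\eta+\frac12u_0''\eta-\langle h,\nabla^0d\varphi_0\rangle\Big).$$
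Eliminating $h$, we are left with $\Delta_{g_0}-A$ plus a first order operator independent of $A$. We fix $A$ so large that this is invertible. For small $t$ the inverse function theorem gives a zero $(g_t,\varphi_t)$, with invertible differential, and $(g_t,\varphi_t)\to(g_0,\varphi_0)$. It is smooth by ellipticity.

Applying $\mathrm{div}-\frac12d\,\mathrm{tr}$ to $\mathcal G_1=0$ and using $\mathcal G_2=0$, we obtain
$$\tfrac t2(\nabla^*\nabla-\Ric)\,\Xi+d\varphi(\Xi)\cdot d\varphi=0 .$$
For small $t$ this operator is positive. Hence $\Xi=0$ and (\ref{ES}) holds.

Finally, the derivative of $\Xi$ in the direction $\mathcal L_Z(g_t,\varphi_t)$ is an operator on $Z$ close to $-\nabla^*\nabla+\Ric-A$, which is invertible if $A$ was chosen large. Thus any solution of the linearization of (\ref{ES}) can be corrected by a Lie derivative so that $\dot\Xi=0$. The corrected solution lies in the kernel of the differential of $(\mathcal G_1,\mathcal G_2)$, so it is zero. We take $\bar g=g_t$ and $\bar\phi=t^{-1/2}\varphi_t$, for a small $t$.
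\end{proof}

\subsection{The gauge and the spectral functions}\label{gauge}

Let $\alpha\in(0,\frac12)$ be the exponent of Lemma \ref{weyl} below, which depends only on $n$, and let $\Lambda=\Lambda_{\bar\bg}$. Since $\bar\phi$ is an immersion, Korn's inequality gives $\|Z\|_{H^1}\leq C\|\Lambda Z\|_{L^2}$. Hence, if $\bg$ is $C^1$-close to $\bar\bg$,
\begin{equation}\label{korn}
(\Lambda Z,\Lambda_\bg Z)_2>0\qquad\text{for }Z\neq0 .
\end{equation}
We set
$$\X=C^{2,\alpha}\cap\ker\Lambda^*,\qquad\Y=C^{0,\alpha}\cap\ker\Lambda^*,\qquad\Pi=1-\Lambda(\Lambda^*\Lambda)^{-1}\Lambda^* .$$
The projection $\Pi$ is bounded on H\"older spaces. From now on $\bg$ varies in the slice $\bar\bg+\X$, and we write $\nabla\J=\Pi\grad\J\in\Y$. The gradient of a diffeomorphism invariant functional lies in $\ker\Lambda_\bg^*$, and $\Pi$ is injective on this space by (\ref{korn}). So the critical points of such a functional on the slice are true critical points.

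Let $L_0$ be the linearization of $\grad\J_0$ at $\bar\bg$. It is symmetric and $L_0\Lambda=0$. By (\ref{frame}) and the corresponding property of the Einstein operator for $n\geq3$, the kernel of its symbol is the image of the symbol of $\Lambda$. Hence $L_0+\Lambda\Lambda^*$ is elliptic and self-adjoint, and it is injective by Proposition \ref{model}. It follows that $\nabla^2\J_0(\bar\bg):\X\to\Y$ is an isomorphism. Note also that the $w$-component of $\grad\A(\bar\bg)$ is negative, because $\partial_wU>0$.

We can therefore fix a closed ball $\mathcal B\subset\bar\bg+\X$ around $\bar\bg$, and $\varepsilon_0>0$, such that:
\begin{itemize}
\item on $\mathcal B$ we have $\|g-g_0\|_{C^2}<\delta$, (\ref{korn}) and Proposition \ref{model} $iii)$ hold, and the $w$-component of $\grad\A$ is negative;
\item $\nabla\J_0$ is a diffeomorphism near $\mathcal B$, and the image of the interior of $\mathcal B$ contains the closed ball of radius $2\varepsilon_0$ in $\Y$.
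\end{itemize}
The set $\mathcal B$ is compact in the $C^2$ topology.

The operator $\BB_\theta(E):C^{1,\alpha}\to C^{0,\alpha}$ is analytic in $\bg\in C^{1,\alpha}$, $y$ and $E$. Off the spectrum of $H_\theta$ it is invertible, and on $\Sigma^+$ its inverse is $(1+B_\theta)(H_\theta-E)^{-1}$. Consider a finite group of eigenvalues of $H_\theta$, isolated from the others. By contour integration, its spectral subspace has locally an orthonormal basis $(\psi_a)$ for which $\Phi_a=(1+B_\theta)\psi_a\in C^{1,\alpha}$ and the matrix $\mathsf H$ of $H_\theta$ are analytic in $(\bg,y)\in C^{1,\alpha}\times\R^l$.

For smooth $F$ we call $\Tr F(\mathsf H)$ a \emph{spectral function}. It is diffeomorphism invariant. In a basis of eigenspinors, with eigenvalues $E_a$, formula (\ref{BG}) gives
\begin{equation}\label{grad}
\grad\Tr F(\mathsf H)=\sum_aF'(E_a)\,\mathcal T(\Phi_a),
\end{equation}
where, for $\dot\bg=(h,\dot\phi,\dot w,\dot\sigma)$,
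$$(\mathcal T(\Phi),\dot\bg)_2=\int_M\Big(\hbar\langle T^\Phi,h\rangle_g-\langle\gamma(\dot\phi+\tau e^{-\sigma}\dot\sigma\nu_*)\Phi,\Phi\rangle+2\big((\phi-y)\cdot\dot\phi-\dot w\big)|P^+\Phi|^2\Big)dv_0 .$$
In the analytic basis, (\ref{grad}) is the contraction of $F'(\mathsf H)$ with the polarization of $\mathcal T$. So the gradient is a smooth map $C^{1,\alpha}\to C^{0,\alpha}$, and the Hessian $\X\to\Y$ of a spectral function is compact.

Now let $\J$ be the sum of $\A_r$ and of finitely many spectral functions. Its Hessian at any point of $\mathcal B$ is a compact perturbation of that of $\J_0$, so it is symmetric and Fredholm of index zero. Moreover, the critical points of $\J$ are smooth. Indeed, they solve $\grad\J+\Lambda\Lambda^*(\bg-\bar\bg)=0$, which is elliptic if $\mathcal B$ is small, and $\bg\in C^{k,\alpha}$ implies $\mathcal T(\Phi_a)\in C^{k-1,\alpha}$, hence $\bg\in C^{k+1,\alpha}$.

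\section{Test Eigenvalues and Construction of the Solutions}

Our aim in this section is to choose the parameters in (\ref{I}) so that $\mathcal I$ has a compact non-degenerate manifold of critical points. We start by replacing the potential $U$ with spectral functions.

\subsection{The Weyl law}

Let $\mathcal F$ be the set of functions $F$ vanishing near $+\infty$ with $0\leq F'\in C_c^\infty(\R)$. For $F\in\mathcal F$ we put
$$W_{F,\theta}(\phi,w,\sigma)=-\frac{n_0}{(2\pi)^n}\int_{\R^n}F(|p|^2+V_\theta)\,dp=c_0\int_0^\infty F'(V_\theta+E)\,E^{n/2}\,dE ,$$
where $c_0>0$. We need the local Weyl law for coefficients of limited smoothness, so we include a proof.

\begin{lemma}\label{weyl}
There is $\alpha=\alpha(n)\in(0,\frac12)$ such that for $F\in\mathcal F$, as $\hbar\to0$,
$$\grad\Big(\hbar^n\Tr F(H_\theta)+\int_MW_{F,\theta}\,dv_g\Big)\to0\quad\text{in }C^{0,\alpha},$$
uniformly for bounded $\theta$ and for $\bg$ bounded in $C^2$ with $g$ uniformly positive.
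\end{lemma}

\begin{proof}
Fix $x\in M$, a spin frame, and coordinates centered at $x$ in which $dv_0$ is the Lebesgue measure. We divide the coordinates by $\hbar$, call them $z$, and use the measure $\hbar^{-n}dv_0$; this absorbs the factor $\hbar^n$. We drop the index $\theta$. Let $B_x$ and $H_x$ be the constant coefficient operators on $\R^n$ obtained by freezing $\bg$ at $x$. The symbol of $H_x$ is $a_x(p)=|p|_{g(x)}^2+V(x)$. For $|z|\leq c/\hbar$, the coefficients of $B-B_x$ and $H-H_x$ are $O(\hbar(1+|z|))$.

Let $\mathsf P$ be the spectral projection of $H$ on the support of $F'$, and let $\|u\|_{L^2}\leq1$. For each $k$, the spinors $u_k=H^k\mathsf Pu$ and $\chi_k=Bu_k$ are bounded in $L^2$, and $B\chi_k=u_{k+1}-vu_k$. Finitely many applications of the interior $L^p$ and Schauder estimates for $B$ bound $(1+B)\mathsf Pu$ in $C^{1,1/2}(|z|\leq2)$. So each component of the 1-jet of $(1+B)\mathsf Pu$ at $z$ has the form $(u,\ell_z)_2$, where $\ell_z\in L^2$ is bounded and $\frac12$-H\"older in $z$. By (\ref{grad}), $\hbar^n\grad\Tr F(H)$ is a linear combination, with Lipschitz coefficients, of terms $(F'(H)\ell_z,\ell_z')_2$. In particular its norm in $C^{0,1/2}(M)$ is $O(\hbar^{-1/2})$.

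We average $\ell_z$ against a mollifier of width $\varepsilon$, integrate by parts, and replace $B$ by $B_x$. This gives
$$\ell_0=\mathsf P\zeta+O(\varepsilon^{1/2}+\hbar\varepsilon^{-k}),$$
where $k=k(n)$, $\zeta$ is supported in the unit ball, and $\|\zeta\|_{H^3}\leq C\varepsilon^{-k}$. The same formula, with the same $\zeta$, holds for the frozen operators. By the Fourier transform, the derivatives of order at most two of $e^{itH_x}\zeta$, multiplied by $1+|z|$, have $L^2$ norm at most $C(1+|t|)\varepsilon^{-k}$. If $\chi$ is a cut-off function at scale $c/\hbar$, Duhamel's formula yields
$$\|e^{itH}\zeta-\chi\,e^{itH_x}\zeta\|_{L^2}\leq C\hbar(1+|t|)^2\varepsilon^{-k}.$$
We integrate this against the Fourier transform of $F'$. It follows that $(F'(H)\ell_0,\ell_0')_2$ differs from its frozen analogue by $O(\varepsilon^{1/2}+\hbar\varepsilon^{-2k})$. For a suitable $\varepsilon$ this is $O(\hbar^\kappa)$, with $\kappa=\kappa(n)>0$.

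For the frozen operators, (\ref{grad}) is an integral over plane waves. Its value on a constant variation is $n_0(2\pi)^{-n}\int F'(a_x)\,\dot a_x\,dp$, which is the variation of $-W_{F,\theta}\,dv_g/dv_0$. So the expression in the statement is $O(\hbar^\kappa)$ in $C^0$ and $O(\hbar^{-1/2})$ in $C^{0,1/2}$. By interpolation it tends to zero in $C^{0,\alpha}$ when $\alpha<\kappa(1-2\alpha)$.
\end{proof}

\begin{proposition}\label{gas}
There exist $r,\hbar>0$ and finitely many $F_i\in\mathcal F$, $\theta_i\in\Theta$, such that
$$\J_1=\A_r+\epsilon\sum_i\Tr F_i(H_{\theta_i})$$
satisfies $\|\nabla\J_1-\nabla\J_0\|_\Y\leq\varepsilon_0$ on $\mathcal B$. Moreover, for $\bg\in\mathcal B$ the $w$-component of $\grad\A_r$ has no zeros.
\end{proposition}

\begin{proof}
We work in the $C^2$ norm on a ball of $\R^{l+2}$ containing the values of all the fields in $\mathcal B$. Let $\mathcal C$ be the closure of the set of finite sums of functions $W_{F,\theta}$. For fixed $r$, the set $\Theta$ becomes dense as $\hbar\to0$. By Lemma \ref{weyl} it is thus enough to choose $r$ so that
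$$\epsilon\,(6r^{-2}e^{w+\sigma}-U)$$
is as close as we like to $\mathcal C$. For a function $\rho(E,\theta)\geq0$ put
$$W[\rho]=c_0\int\!\!\int_0^\infty\rho(V_\theta+E,\theta)\,E^{n/2}\,dE\,d\theta .$$
If $\rho\in C_c^\infty$, Riemann sums in $\theta$ show that $W[\rho]\in\mathcal C$. A direct computation gives
$$W\big[a(y)\tau^{\beta'-1}e^{-\beta E}\big]=c\,e^{2\beta w+\beta'\sigma}\int a(y)e^{-2\beta|\phi-y|^2}dy,\qquad c>0,$$
and compactly supported truncations of this $\rho$ converge to the same limit in $C^2$. By Proposition \ref{model}, $U$ is therefore arbitrarily close to some $W[\rho_0]$ with $0\leq\rho_0\in C_c^\infty$.

If $\epsilon=-1$ we take $r$ large. Then the $w$-component of $\grad\A_r$ is still negative.

If $\epsilon=1$ we use the case $a=1$, $\beta=\frac12$, $\beta'=1$ of the last formula, namely $6e^{w+\sigma}=W[c_1e^{-E/2}]$ with $c_1>0$. For small $r$ we have $c_1r^{-2}e^{-E/2}-\rho_0\geq0$, hence $6r^{-2}e^{w+\sigma}-W[\rho_0]\in\mathcal C$. For small $r$ the $w$-component of $\grad\A_r$ is also positive.
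\end{proof}

\noindent
From now on $r$ and $\hbar$ are fixed.

\subsection{Test eigenvalues}

We now exhibit spectral functions which detect every variation of $\bg$. Fix two different values $\tau',\tau''$ of $\tau$ occurring in $\Theta$.

\begin{lemma}\label{test}
There is a connected open set $\Omega\subset\R^l$ with the following properties.
\begin{itemize}
\item[i)] For $\bg\in\mathcal B$ and $\theta\in\Omega\times\{\tau',\tau''\}$, the lowest $n_0$ eigenvalues of $H_\theta$ form an isolated group. We denote their sum by $S_\theta$.
\item[ii)] Let $\mathcal O\subset\Omega\times\{\tau',\tau''\}$ be an open set meeting both components, and let $\bg\in\mathcal B$ be smooth. Then no non-zero element of $\X$ is orthogonal to $\nabla S_\theta(\bg)$ for all $\theta\in\mathcal O$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=-s\eta/4$, with $\eta\in\overline{\mathcal N}$ and $s>0$. By (\ref{H}), $H_\theta-2|y|^2$ is the sum of $\hbar^2D_g^2+s\,\eta\cdot\phi$ and of an endomorphism independent of $y$. Let $x$ be the minimum point of $\eta\cdot\phi$ and $A$ its Hessian there.

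We use the harmonic approximation (see \cite{Si}). Subtract $s\,\eta\cdot\phi(x)$, divide by $\sqrt s$, and dilate by $s^{1/4}$ around $x$. As $s\to\infty$, the eigenvalues converge to those of $-\hbar^2\Delta+\frac12A(z,z)$ on $L^2(T_xM,\Sigma^+_x)$, and the eigenspinors converge in $H^1$ along subsequences. Indeed, compactly supported test spinors give the upper bounds in the min-max principle. The rescaled potential is at least $c|z|^2-o(1)$, which gives compactness in $L^2$ and hence the lower bounds. Convergence of the energies then gives convergence in $H^1$. This argument allows $\eta$ to converge, and $\bg$ to converge in $C^2$, as $s\to\infty$.

The lowest eigenvalue of the oscillator has multiplicity $n_0$, with Gaussian eigenspinors. By compactness, $i)$ holds for $\Omega=\{-s\eta/4:\ \eta\in\mathcal N,\ s>s_0\}$ with $s_0$ large. For an orthonormal basis $(\psi_a)$ of the group, a continuous endomorphism $C$ and a continuous symmetric tensor $h$, we also get
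\begin{equation}\label{conc}
\sum_a\int(C\psi_a,\psi_a)\,dv_0\to\mathrm{tr}_{\Sigma_x^+}C,\qquad\frac1{\sqrt s}\sum_a\int h(\nabla\psi_a,\nabla\psi_a)\,dv_0\to c\,\langle h(x),\sqrt A\rangle_g ,
\end{equation}
with $c>0$.

Suppose that $dS_\theta(\dot\bg)=0$ for $\theta\in\mathcal O$, where $\dot\bg=(h,\dot\phi,\dot w,\dot\sigma)\in\X$. By analyticity this holds for all $y\in\Omega$. On the other hand,
$$dS_\theta(\dot\bg)=\sum_a\int\Big(s\,\eta\cdot\dot\phi\,|\psi_a|^2-\hbar^2h(\nabla\psi_a,\nabla\psi_a)\Big)dv_0+O(s^{1/4}).$$
We combine this with (\ref{conc}) and Proposition \ref{model} $iii)$. The terms of order $s$ show that $\dot\phi(x)$ is tangent to $\phi(M)$ for every $x$, that is, $\dot\phi=d\phi(Z)$. Since $S_\theta$ is invariant, we may subtract $\Lambda_\bg Z\in C^{1,\alpha}$ and assume $\dot\phi=0$. The terms of order $\sqrt s$ then give $h=0$.

The variation of $H_\theta$ is now $-2(\dot w+\tau^2e^{-2\sigma}\dot\sigma)$ plus a combination of the $e_i\cdot\gamma(\nu_*)$, which are traceless on $\Sigma^+$. Hence $\dot w+\tau^2e^{-2\sigma}\dot\sigma=0$ for both values of $\tau$, and $\dot w=\dot\sigma=0$. So the original $\dot\bg$ was $\Lambda_\bg Z$. As it lies in $\X$, it vanishes by (\ref{korn}).
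\end{proof}

We call an eigenvalue of $H_\theta(\bg)$ \emph{regular} if its multiplicity stays constant when $(\bg,y)$ varies slightly, with $\bg$ in the slice. It then defines a function $E(\bg,y)$. This is the mean of an isolated group, so it is a spectral function. Differentiating the equation $\BB_\theta(E)\Phi=0$, we see that
\begin{equation}\label{HF}
\Pi\,\mathcal T(\Phi)=\|P^+\Phi\|_{L^2}^2\,\nabla E\qquad\text{for every }\Phi\in\ker\BB_\theta(E).
\end{equation}
The next lemma uses a concentration argument for analytic eigenvalue branches, of the kind found in \cite{Hi}.

\begin{lemma}\label{infinite}
Let $\bg\in\mathcal B$ be smooth and let $E$ be a regular eigenvalue. As $y$ ranges over any small open set, the gradients $\nabla E(\bg,y)$ span an infinite dimensional space.
\end{lemma}

\begin{proof}
Suppose not. Since $\Pi$ is injective on $\ker\Lambda_\bg^*$, the $w$-components of $\grad E$ also lie in a finite dimensional space. Choose $\eta$ such that $V=\eta\cdot\phi$ is a Morse function. Along the line $y-s\eta/4$ the operator is $H+sV$, up to an additive constant which we discard. By Rellich's theorem \cite[VII.3.9]{Ka}, the eigenvalue $E(s)$ and an orthonormal basis $\psi_a(s)$ of its eigenspace extend analytically to all $s\in\R$. By (\ref{grad}) and analyticity, $\sum_a|\psi_a(s)|^2$ stays in a fixed finite dimensional space of continuous functions.

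We have $E'=(V\psi_a,\psi_a)_2$. Hence $E/s$ is bounded for $s\geq1$, and $(H\psi_a,\psi_a)_2=-s^2(E/s)'$. It follows that $\|\psi_a\|_{H^1}^2=o(s)$ along some sequence $s\to\infty$. Testing the equation with $(V-E/s)\psi_a$, we obtain
$$s\int_M(V-E/s)^2|\psi_a|^2\,dv_0\leq C\|\psi_a\|_{H^1}^2=o(s).$$
So a subsequence of $\sum_a|\psi_a|^2$ converges uniformly to a non-zero continuous function supported in a level set of $V$. This is impossible, as $V$ is a Morse function.
\end{proof}

\begin{proposition}\label{regular}
There is a functional
\begin{equation}\label{J}
\J=\A_r+\epsilon\sum_{j\in J}F_j(E_j),\qquad J\text{ finite},
\end{equation}
with a non-degenerate critical point in the interior of $\mathcal B$, at which each $E_j$ is a regular eigenvalue of some $H_{\theta_j}$, $\theta_j\in\Theta$, and $F_j'(E_j)>0$. Moreover, there are a neighborhood $\mathcal V$ of this point and a set $\mathcal O$ as in Lemma \ref{test}, such that the lowest $n_0$ eigenvalues of $H_\theta(\bg)$ are regular for $\bg\in\mathcal V$ and $\theta\in\mathcal O$.
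\end{proposition}

\begin{proof}
\emph{Step 1: a non-degenerate critical point.} Consider $\J_c=\J_1+\epsilon\sum c_iS_{\theta_i'}$, for finitely many $\theta_i'$ and small $c$. Its critical points in $\mathcal B$ are the fixed points of $(\nabla\J_0)^{-1}\circ\nabla(\J_0-\J_c)$. This is a compact map of $\mathcal B$ into its interior. By Schauder's theorem critical points exist, and as $c\to0$ they approach the compact critical set of $\J_1$.

The unit vectors in the kernels of $\nabla^2\J_1$ along this set form a compact set. By Lemma \ref{test} we can choose the $\theta_i'$ so that none of these vectors is orthogonal to all the $\nabla S_{\theta_i'}$. Then, for small $c$, the map $(\bg,c)\mapsto\nabla\J_c(\bg)$ is a submersion along its zero set, which is a finite dimensional manifold. Sard's theorem gives small $c_i>0$ for which the critical points are non-degenerate.

\emph{Step 2: avoiding an analytic set.} Let $\bg_*$ be a non-degenerate critical point of a functional of this type, with Hessian $Q$. Let $\mathcal D$ be a polynomial in traces of powers of finitely many matrices $\mathsf H$, not identically zero near $\bg_*$ in the slice. Let $\mathcal O$ be any set as in Lemma \ref{test}. We claim that the critical point can be moved into $\{\mathcal D\neq0\}$ by adding an arbitrarily small positive combination of the $\epsilon S_\theta$, $\theta\in\mathcal O$.

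We may assume $\mathcal D(\bg_*)=0$. By analyticity, there is a first non-zero derivative $d^k\mathcal D(\bg_*)$. When $k-1$ of its arguments are fixed, it has the form $(t,\cdot)_2$ with $t\in\Y$. If $t\neq0$, Lemma \ref{test} gives $\theta\in\mathcal O$ such that $(t,Q^{-1}\nabla S_\theta)_2=(\nabla S_\theta,Q^{-1}t)_2\neq0$. Replacing the arguments one at a time, we find that $d^k\mathcal D(\bg_*)$ is not zero on the span of finitely many vectors $Q^{-1}\nabla S_{\theta_i}$. The associated polynomial is then non-zero at some $v=\sum c_iQ^{-1}\nabla S_{\theta_i}$ with all $c_i>0$. Adding $\epsilon s\sum c_iS_{\theta_i}$ moves the critical point to $\bg_*-\epsilon sv+o(s)$, where $\mathcal D\neq0$ for small $s>0$.

\emph{Step 3: regularity.} Consider an isolated group on a connected neighborhood of a point $(\bg,y)$, and let $k$ be the largest number of distinct eigenvalues that it has there. The Gram determinant
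$$\mathcal D=\det\big(\Tr\mathsf H^{a+b}\big)_{0\leq a,b<k}$$
is non-zero exactly where there are $k$ distinct eigenvalues, and there they are all regular. By analyticity, $\mathcal D(\cdot,y)\not\equiv0$ for a dense set of $y$.

We apply Step 2 twice. First we apply it to the product of the determinants of two groups defining $S_{(y',\tau')}$ and $S_{(y'',\tau'')}$, for suitable $y',y''$. Since regularity is an open condition, this produces $\mathcal V$ and $\mathcal O$.

Near the new critical point, each spectral term of our functional is $\epsilon\Tr F(\mathsf H)$ with $F'\geq0$. We move the parameters $y$ of these terms slightly, so that none of their determinants vanishes identically; the critical point persists. Then we apply Step 2 to the product of these determinants, with the set $\mathcal O$ just found. The terms added this time involve only regular eigenvalues, so the functional now has the form (\ref{J}), with $F_j'\geq0$. If $F_j'(E_j)=0$, then also $F_j''(E_j)=0$, and we drop this term without changing the gradient or the Hessian at the critical point.
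\end{proof}

\noindent
The lowest $n_0$ eigenvalues of $H_\theta$, for $\theta\in\mathcal O$, will be called \emph{test eigenvalues}.

\subsection{Prescribing the eigenvalues}

In (\ref{J}) the eigenvalues are free to move, whereas in (\ref{I}) they are prescribed. We convert them into constraints a few at a time.

\begin{proposition}\label{hard}
There exist $m\geq1$, a point $\bg_*\in\mathcal V$, regular eigenvalues $E_1,\dots,E_m$ of operators $H_{\theta_j}(\bg_*)$ with $\theta_j\in\Theta$, and numbers $c_j^*>0$, such that $(\bg_*,c^*)$ is a non-degenerate critical point of
$$(\bg,c)\mapsto\A_r(\bg)+\epsilon\sum_{j=1}^mc_j\big(E_j(\bg)-E_j(\bg_*)\big).$$
\end{proposition}

\begin{proof}
A \emph{configuration} consists of a point $\bg_*\in\mathcal V$, of a functional $\J$ of the form (\ref{J}), with $E_j$ regular and $F_j'(E_j)>0$ at $\bg_*$, and of finitely many further regular eigenvalues $E_i$, $i\in I$, such that:
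\begin{itemize}
\item the $\nabla E_i(\bg_*)$ are independent, and $\nabla\J+\epsilon\sum_Ic_i\nabla E_i=0$ at $\bg_*$, with $c_i>0$;
\item $\bg_*$ is non-degenerate for the restriction of $\J$ to $\mathcal M=\{E_i=E_i(\bg_*),\ i\in I\}$.
\end{itemize}
Each index carries its own parameter $y$. By the implicit function theorem, a configuration persists, with the same $\mathcal M$, if we move slightly some $y_j$, $j\in J$. It also persists if we add to $\J$ a term $\epsilon cE'$, with $E'$ a test eigenvalue and $c>0$ small. Proposition \ref{regular} gives a configuration with $I=\emptyset$. We choose one with $|J|$ minimal, and we have to show that $J=\emptyset$. Note that $I\neq\emptyset$ in that case, since $\nabla\A_r\neq0$ by Proposition \ref{gas}.

Let $\Y_I=\Y/\mathrm{span}\{\nabla E_i\}$; in this proof gradients are regarded as elements of $\Y_I$. Let $Q:T_{\bg_*}\mathcal M\to\Y_I$ be the Hessian of $\J|_{\mathcal M}$, and consider on $\Y_I$ the symmetric form $\mathfrak q(t,t')=(t,Q^{-1}t')_2$. By Lemma \ref{test},
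\begin{equation}\label{total}
\text{no $t\neq0$ is $\mathfrak q$-orthogonal to the gradients of all the test eigenvalues.}
\end{equation}

\emph{Claim.} If, in any configuration, the gradients $\nabla E_j$, $j\in J'\subset J$, are independent in $\Y_I$, then there is a configuration in which $J$ is replaced by $J\setminus J'$.

Let $\mathcal W$ be their span. Suppose that the radical of $\mathfrak q|_{\mathcal W}$ contains $t_0\neq0$. By (\ref{total}) there is a test gradient $t'$ with $\mathfrak q(t_0,t')\neq0$, and necessarily $t'\notin\mathcal W$. Pairing with $t_0$ shows that the radical of $\mathcal W+\R t'$ is contained in that of $\mathcal W$, and it does not contain $t_0$. After finitely many steps, $\mathfrak q$ is non-degenerate on the enlarged span.

We add the corresponding test eigenvalues to $\J$, with coefficients so small that this remains true. Then we transfer them, together with $J'$, to $I$. The new multipliers are these coefficients and the numbers $F_j'(E_j)$, all positive. The Hessian on the smaller manifold is non-degenerate exactly because $\mathfrak q$ is non-degenerate on the span of the new constraints. This proves the claim.

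Suppose now that $j\in J$, and write $E=E_j$. Let $\bg(y)$ be the critical point obtained when $y_j$ is replaced by a nearby $y$. By the claim and minimality, $\bg(y)$ is a critical point of $E(\cdot,y)|_{\mathcal M}$ for every such $y$. It is thus also a critical point of $\J'=(\J-\epsilon F_j(E))|_{\mathcal M}$, which does not depend on $y$. Let $\mathsf K:T_{\bg_*}\mathcal M\to\Y_I$ be the Hessian of $E|_{\mathcal M}$ at $\bg_*$. It is symmetric and compact.

If $\mathsf K=0$, then $\bg_*$ is non-degenerate for $\J'$, hence isolated. So $\bg(y)=\bg_*$, and all the $\nabla E(\bg_*,y)$ lie in the span of the $\nabla E_i$. This contradicts Lemma \ref{infinite}.

If $\mathsf K\neq0$, then by (\ref{total}) and symmetry there is a test eigenvalue whose gradient $t'(y)$ satisfies $\mathsf KQ^{-1}t'(y)\neq0$, for $y$ in a small ball. These vectors cannot all be eigenvectors of the compact operator $\mathsf KQ^{-1}$. Otherwise the eigenvalue would be continuous in $y$ with countably many values, hence a non-zero constant, and the $t'(y)$ would lie in a finite dimensional space, against Lemma \ref{infinite}. So for some test eigenvalue $E'$, with gradient $t'$, the vectors $t'$ and $\mathsf KQ^{-1}t'$ are independent.

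We add $\epsilon cE'$ to $\J$. The critical point moves by $-\epsilon cQ^{-1}t'+o(c)$, and the gradient of $E|_{\mathcal M}$ becomes $-\epsilon c\,\mathsf KQ^{-1}t'+o(c)$. For small $c>0$ the gradients of $E$ and $E'$ are therefore independent. The claim removes both of them from $J$, which contradicts minimality.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We take the data of Proposition \ref{hard} and set $E_j^*=E_j(\bg_*)$. Consider the functional $\mathcal I$ of (\ref{I}) on $(\bar\bg+\X)\times(C^{1,\alpha})^m$, with gradient in $\Y\times(C^{0,\alpha})^m$. Write $\BB_j=\BB_{\theta_j}(E_j^*)$. By (\ref{HF}), the product of spheres
$$\mathcal Z=\{\bg_*\}\times\prod_{j=1}^m\big\{\Phi_j\in\ker\BB_j:\ \|P^+\Phi_j\|_{L^2}^2=c_j^*\big\}$$
consists of critical points. Along $\mathcal Z$ the Hessian is symmetric. Up to compact terms it is block triangular, with diagonal blocks $\nabla^2\A_r$ and $2\epsilon\BB_j$. So it is Fredholm of index zero.

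We show that its kernel is $T\mathcal Z$. If $(\dot\bg,\dot\Phi_j)$ is in the kernel, then $\BB_j\dot\Phi_j+\dot\BB_j\Phi_j=0$. Pairing with $\Phi_j$ gives $dE_j(\dot\bg)=0$. Let $\bg_t=\bg_*+t\dot\bg$. As $E_j$ is regular, there is a smooth curve $\Phi_j(t)\in\ker\BB_{\theta_j}(E_j(\bg_t))$, for the fields $\bg_t$, starting at $\Phi_j$. Its derivative solves the same equation as $\dot\Phi_j$. The two differ by an element of $\ker\BB_j$, so we can choose the curve with derivative $\dot\Phi_j$. Put $c_j(t)=\|P^+\Phi_j(t)\|_{L^2}^2$. Differentiating (\ref{HF}), the remaining equation becomes
$$\nabla^2\Big(\A_r+\epsilon\sum_jc_j^*E_j\Big)\dot\bg+\epsilon\sum_j\dot c_j\nabla E_j=0 .$$
By Proposition \ref{hard}, $\dot\bg=0$ and $\dot c_j=0$. Hence $(\dot\bg,\dot\Phi_j)$ is tangent to $\mathcal Z$.

By Lemma \ref{limit}, $\nabla\mathcal I_N\to\nabla\mathcal I$ with all derivatives near $\mathcal Z$. We conclude by the usual finite dimensional reduction \cite{AB}. For large $N$ and $z\in\mathcal Z$, the implicit function theorem gives a unique small $v_N(z)$, $L^2$-orthogonal to $T_z\mathcal Z$, such that $\nabla\mathcal I_N(z+v_N(z))\in T_z\mathcal Z$. Moreover $v_N\to0$ in $C^1(\mathcal Z)$. At a maximum point of $z\mapsto\mathcal I_N(z+v_N(z))$, this gradient is orthogonal to $(1+dv_N)T_z\mathcal Z$, so it is zero.

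As in Section \ref{gauge}, this critical point on the slice is a true critical point, and it is smooth. Since $m$ and $q$ do not depend on $N$, Proposition \ref{lift} gives, for all large $N$, a solution of (\ref{DE}) with $\lambda=\epsilon\mu$. We have $\bg\in\mathcal B$, so $\|g-g_0\|_{C^2}<\delta$. By Lemma \ref{limit} and Proposition \ref{gas}, $R_G$ has no zeros. By (\ref{trace}), neither has $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
In any block, the spheres can be replaced by copies of $T^3=\R^3/2\pi\mathbb Z^3$ with the trivial spin structure. In Proposition \ref{lift} we then take $\zeta^0,\zeta^1$ parallel, so that $\kappa_i=0$ on the factors which are not excited. On the excited factor we put $\kappa_i=\xi_{ja}=s_{ja}\geq1$, and we use the six plane waves with this eigenvalue whose momenta lie on the coordinate axes. They satisfy (\ref{avg}) by direct computation, and nothing else about $S^3$ was used in that proof. In Lemma \ref{limit}, the curvature term of such a block disappears.

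If $\epsilon=1$, we make this replacement in the first $l+1$ blocks, and the limit functional is unchanged. If $\epsilon=-1$, we also make it in the last block. Then $\A_r$ becomes $\A$, and the values of $\tau$ in $\Theta$ become $\hbar s/r$, $s\geq1$. Proposition \ref{gas} still holds, since for $\epsilon=-1$ the term $\A_r-\A$ was only treated as an error. The rest of the proof is the same.

We obtain solutions on $M\times S^3\times T^{3N-3}$ and on $M\times T^{3N}$ respectively, for all large $N$. Applying this to $M\times T^3$, $M\times T^4$ and $M\times T^5$ covers every large $k$.
\end{proof}

\end{document}
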